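\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\En}{\operatorname{En}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{Exact Lifschitz asymptotics and their oscillation for subordinate Brownian motions in a Poissonian potential on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

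\begin{document}
\maketitle

\begin{abstract}
We find the exact logarithmic asymptotics, at the bottom of the spectrum, of the integrated density of states for subordinate Brownian motions in a Poissonian potential on the Sierpi\'nski gasket. One variational formula covers potentials with fast, critical and slow decay. The leading term is a power of the energy times a continuous log-periodic function. For short range potentials we prove that this function is not constant in the case of Brownian motion, relativistic stable processes, and stable processes of index close to the walk dimension. For these models the Lifschitz constant therefore does not exist.

\medskip\noindent
2020 {\it MS Classification}: Primary 82B44, 28A80; Secondary 60K37, 60F10, 47D08.
\end{abstract}

\section{Introduction}

The integrated density of states (IDS) of a random Schr\"odinger operator $H=H_0+V$ counts its energy levels per unit volume. If $V$ is a nonnegative Poissonian potential, a low energy level needs a large region that is almost free of Poisson points. The IDS is then exponentially small near zero, which is known as the Lifschitz singularity.

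In Euclidean space the exponential rate is known together with its constant. For the Laplacian and fast decaying potentials this goes back to Donsker and Varadhan \cite{DV} and Nakao \cite{Nak}, and for slowly decaying potentials to Pastur \cite{Pas}. L\'evy processes were treated by \^Okura \cite{Ok1,Ok2}.

On fractals only the order of the rate has been known. Pietruska-Pa\l uba \cite{PP} found it for Brownian motion among killing obstacles on the Sierpi\'nski gasket, and Shima \cite{Shi} for nested fractals. Stable processes among obstacles were studied in \cite{KoP}, and Anderson models in \cite{BKOP1,SWZ}. The work closest to ours is that of Kaleta and Pietruska-Pa\l uba \cite{KP1,KP2}. They consider $H_0=\phi(\cL)$, where $\cL\ge0$ is the Laplacian on the gasket and $\phi$ is a complete Bernstein function with suitable scaling, and they allow potentials of infinite range. Recently Balsam, Kaleta, Olszewski and Pietruska-Pa\l uba \cite{BKOP2} treated a class of nested fractals and included the relativistic operators, for profiles of bounded support. For the IDS $l$ of the Poissonian model, the conclusions of \cite{KP2,BKOP2} have at best the form
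\[
-C_1\le\liminf_{\lambda\to0}\lambda^{d/\gamma}\log l([0,\lambda])\le
\limsup_{\lambda\to0}\lambda^{d/\gamma}\log l([0,\lambda])\le -C_2 ,
\]
with unrelated constants $C_1,C_2$. They do not decide whether the limit exists.

This paper closes the gap between the two bounds on the gasket. Let $d$ and $d_w$ be its fractal and walk dimensions, and let $W$ be the profile of the potential. Suppose that for some $\gamma\in(0,d_w]$
\[
\phi(\xi)\,\xi^{-\gamma/d_w}\to\kappa\quad(\xi\to0),\qquad
W(x,y)\,d(x,y)^{d+\gamma}\to K\quad(d(x,y)\to\infty),
\]
where $\kappa,K\in[0,\infty)$ are not both zero. We prove (Theorem \ref{th:main}) that
\begin{equation}\label{eq:intro}
\lambda^{d/\gamma}\log l([0,\lambda])=-\Phi(\log\lambda)+o(1),\qquad\lambda\to0,
\end{equation}
where $\Phi$ is a positive, continuous, periodic function given by a variational formula. We also obtain the corresponding statement for the Laplace transform of $l$. The cases $K=0$, $\kappa K>0$ and $\kappa=0$ are the three regimes of \cite{KP2}. The lower and the upper bound (Theorems \ref{th:lower} and \ref{th:upper}) each need only one-sided assumptions. We use neither completeness nor weak scaling of $\phi$, nor the geometric condition (W3) of \cite{KP2}.

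We then show that $\Phi$ is not constant when $K=0$ and $\gamma$ is equal or close to $d_w$ (Theorem \ref{th:osc}). In these cases the limit in question does not exist. Oscillations of this kind are known for deterministic quantities on fractals, such as the eigenvalue counting function \cite{FS} and the heat kernel \cite{Kaj}. Formula \eqref{eq:intro} holds for all parameters, but we do not know whether $\Phi$ is nonconstant for all of them. We do not treat other fractals, or the Feynman--Kac functional with a fixed starting point.

The upper bounds in \cite{KP2,BKOP2} pass to a process reflected in a triangle, whose corners lower the cost of a clearing. We avoid this step. Instead we replace the kinetic energy by a bounded form and apply IMS localization \cite{CFKS}. The smoothing of trial functions follows an idea of Donsker and Varadhan, and the division of cells into dense and sparse ones is in the spirit of Sznitman \cite{Szn}. Occupation variables of cells also appear in \cite{BKOP2}. The lower bound is a change of measure of Cram\'er type. The oscillation comes from two explicit Faber--Krahn estimates, proved in the Appendix.

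\section{Preliminaries}

\subsection{The Sierpi\'nski gasket}

Let $\cG_0$ be the unit gasket with a corner at $0$. Put $\cG_M=2^M\cG_0$ and $\cG=\bigcup_M\cG_M$. The two-sided gasket $\cG^*=\cG\cup\iota\cG$ consists of $\cG$ and its mirror image, which meet only at $0$. Both spaces carry the shortest path metric $d(x,y)$ and the Hausdorff measure $m$ with $m(\cG_0)=1$. We put $d=\log3/\log2$ and $d_w=\log5/\log2$.

The triangles of size $2^j$, $j\in\mathbb Z$, that make up the gasket are called \emph{cells}, and $\cV_j$ is the set of their corners. A cell $C$ of size $\eta$ has diameter $\eta$ and measure $\eta^d$. Its three corners form the set $\partial C$. The letter $c$ denotes positive constants which may change from line to line. We have $m(B(x,r))\asymp r^d$, and so for $\gamma>0$
\begin{equation}\label{eq:tail}
\int_{d(x,y)>r}d(x,y)^{-d-\gamma}\,m(\dd y)\le c\,r^{-\gamma}.
\end{equation}

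For $a\in\mathbb R^3$ let $D(a)=\sum_{i<j}(a_i-a_j)^2$. The energy of a continuous function $u$ on a cell $C$ is the increasing limit
\[
\cE_C(u)=\lim_{k\to\infty}(5/3)^k\sum_{C'\subset C\text{ of size }2^{-k}}D(u|_{\partial C'}).
\]
Summing over the cells of one size gives a strongly local regular Dirichlet form $(\cE,\cF)$ on $L^2(m)$; see \cite{Kig,Str}. Its nonnegative operator is $\cL$, and $-\cL$ generates the Brownian motion. Another normalization of time would only change the constant $\kappa$ below. The compactly supported functions in $\cF$ form an algebra $\cF_c$, which is a core. We have
\begin{equation}\label{eq:holder}
|u(x)-u(y)|^2\le c\,d(x,y)^{d_w-d}\,\cE(u),\qquad u\in\cF.
\end{equation}
The same definitions apply on $\cG^*$. A star marks the objects on $\cG^*$ when both spaces are in use.

Throughout the paper $\gamma\in(0,d_w]$ and $s=\gamma/d_w$. Let $P_t=e^{-t\cL^s}$, with kernel $q_t$. Define the Dirichlet forms
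\[
\cE_\gamma(u)=\|\cL^{s/2}u\|^2,\qquad
\cE_{\gamma,\tau}(u)=\frac{\langle u-P_\tau u,u\rangle}{\tau}
=\frac1{2\tau}\iint q_\tau(x,y)(u(x)-u(y))^2\,m(\dd x)m(\dd y).
\]
By the spectral theorem, $\cE_{\gamma,\tau}$ increases to $\cE_\gamma$ as $\tau\downarrow0$, and
\begin{equation}\label{eq:spec}
\cE_\gamma(P_{\tau/2}u)\le\cE_{\gamma,\tau}(u),\qquad
\|u-P_tu\|^2\le\tau\,\cE_{\gamma,\tau}(u)\quad(t\le\tau).
\end{equation}
For $x,y\in\cG$ we have $q_t(x,y)=q^*_t(x,y)+q_t^*(x,\iota y)$. The two-sided subgaussian estimates of \cite{BP} and subordination give, on both spaces,
\begin{equation}\label{eq:kernel}
q_t(x,y)\ge c\,t^{-d/\gamma}\ \text{ if }d(x,y)\le t^{1/\gamma},\qquad
\lim_{R\to\infty}\sup_x\int_{d(x,y)>R}q_t(x,y)\,m(\dd y)=0 .
\end{equation}

\begin{lem}\label{lem:poincare}
Let $\eta\in2^{\mathbb Z}$, $\tau\le\eta^\gamma$ and $u\in L^2$. Then, with the sum taken over the cells of size $\eta$,
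\begin{equation}\label{eq:poinc1}
\sum_C\frac1{m(C)}\iint_{C\times C}(u(x)-u(y))^2\,m(\dd x)m(\dd y)\le c\,\eta^\gamma\cE_{\gamma,\tau}(u).
\end{equation}
If $U$ is a union of such cells and $m(F\cap C)\ge\rho\,m(C)$ for each of them, then
\begin{equation}\label{eq:poinc2}
\int_Uu^2\,\dd m\le\frac{c\,\eta^\gamma}\rho\,\cE_{\gamma,\tau}(u)+\frac2\rho\int_Fu^2\,\dd m .
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:poinc1}, use $\cE_{\gamma,\tau}\ge\cE_{\gamma,\eta^\gamma}$ and \eqref{eq:kernel}. For \eqref{eq:poinc2}, average the inequality $u(x)^2\le2(u(x)-u(y))^2+2u(y)^2$ over $y\in F\cap C$, integrate over $x\in C$, and sum.
\end{proof}

\subsection{Subordinate Brownian motions and their Schr\"odinger perturbations}

Let $\phi$ be a Bernstein function with $\phi(0+)=0$. Let $(y_i)$ be a Poisson point process on $\cG$ with intensity $\nu m$, $\nu>0$, and law $\Q$. Put $V(x)=\sum_iW(x,y_i)$, where $W\ge0$ is measurable. Our standing assumptions are the following.
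\begin{itemize}
\item[\bf(S)] For every $t>0$ the operator $e^{-t\phi(\cL)}$ has a bounded kernel $p(t,x,y)$.
\item[\bf(W)] Almost surely $V$ is in the local Kato class of the subordinate process. There are $a_0,A_0>0$ such that $W(x,y)\ge A_0$ whenever $d(x,y)\le a_0$.
\end{itemize}
They follow from conditions (S1), (W1) and (W4) of \cite{KP2}.

Let $H_M$ be the operator $\phi(\cL)+V$ with Dirichlet condition outside $\cG_M$. Its form is $\|\phi(\cL)^{1/2}u\|^2+\int Vu^2\dd m$. Its form domain contains every $u\in\cF_c$ supported in the interior of $\cG_M$. By the Feynman--Kac formula, the kernel of $e^{-tH_M}$ is at most $p(t,x,y)$. Hence the eigenvalues $\lambda_k^M$ and the normalized eigenfunctions $\varphi^M_k$ satisfy
\begin{equation}\label{eq:trace}
\sum_ke^{-\lambda_k^M}\varphi_k^M(x)^2\le c_0:=\sup_{x,y}p(1,x,y)\qquad\text{for a.e. }x.
\end{equation}
Define
\[
N_M(\lambda)=3^{-M}\,\mathbb E_\Q\,\#\{k:\lambda_k^M\le\lambda\},\qquad
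L_M(t)=3^{-M}\,\mathbb E_\Q\sum_ke^{-t\lambda_k^M}.
\]
Let $\underline N,\underline L$ and $\overline N,\overline L$ be their lower and upper limits as $M\to\infty$.

Under conditions (S1), (S2) and (W1)--(W3) of \cite{KP2}, it is proved in \cite[Theorems 3.1 and 3.2]{KP1} that $L_M$ converges pointwise to the Laplace transform $L$ of a measure $l$. This measure is the IDS, the almost sure vague limit of the normalized counting measures. Whenever $L_M\to L$, we have
\begin{equation}\label{eq:ids}
\overline N(\lambda)\le l([0,\lambda])\le\underline N(\lambda'),\qquad\lambda<\lambda'.
\end{equation}
We estimate $\underline N$ and $\overline N$ directly, so we do not need the existence of $l$.

We shall work at the length scale $2^n$. The operator $2^{n\gamma}H_M$ is unitarily equivalent to $\phi_n(\cL)+V_n$ with Dirichlet condition outside $\cG_{M-n}$. Here
\[
\phi_n(\xi)=5^{ns}\phi(5^{-n}\xi),\qquad V_n(x)=3^{-n}\sum_iW_n(x,y_i),\qquad
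W_n(x,y)=2^{n(d+\gamma)}W(2^nx,2^ny),
\]
and the rescaled points, still denoted by $y_i$, have intensity $3^n\nu m$.

\subsection{The variational problem}

In this subsection all objects live on $\cG^*$. Fix $\kappa,K\in[0,\infty)$, not both zero. A pair $(u,f)$ is called \emph{admissible} if
\begin{itemize}
\item $u\in\cF_c$ and $\|u\|=1$;
\item $f:\cG^*\to[0,1]$ is Borel, vanishes in a neighbourhood of $\supp u$, and equals $1$ outside a bounded set.
\end{itemize}
The function $f$ stands for the relative density of Poisson points. With $\psi(a)=a\log a-a+1$, put
\begin{gather*}
\En(u,f)=\kappa\,\cE_\gamma(u)+\nu K\iint\frac{u(x)^2f(y)}{d(x,y)^{d+\gamma}}\,m(\dd x)m(\dd y),
\qquad\Ent(f)=\nu\int\psi(f)\,\dd m,\\
\cJ(\lambda)=\inf\{\Ent(f):(u,f)\text{ admissible},\ \En(u,f)<\lambda\},\qquad
\cI(t)=\inf_{\lambda>0}\,(t\lambda+\cJ(\lambda)).
\end{gather*}
For $K=0$ this is a Faber--Krahn problem:
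\begin{equation}\label{eq:FK}
\cJ(\lambda)=\nu\,v_\gamma(\lambda/\kappa),\qquad
v_\gamma(E)=\inf\{m(\supp u):u\in\cF_c,\ \cE_\gamma(u)<E\|u\|^2\}.
\end{equation}

\begin{prop}\label{prop:J}
The function $\cJ$ is finite, positive, nonincreasing and continuous on $(0,\infty)$, and $\cJ(2^{-\gamma}\lambda)=3\cJ(\lambda)$.
\end{prop}

\begin{proof}
Dilation by $2$ multiplies $\En$ by $2^{-\gamma}$ and $\Ent$ by $3$. This gives the scaling relation and finiteness. Monotonicity is clear. It remains to prove that $\cJ(2^\gamma)>0$, and that for every $\eps>0$ there is $\delta>0$ with
\begin{equation}\label{eq:cont}
\cJ(\lambda-\delta)\le\cJ(\lambda)+\eps,\qquad\lambda\in[1,2^\gamma].
\end{equation}
Take $\lambda\in[1,2^\gamma]$ and an admissible pair with $u\ge0$, $\En(u,f)<\lambda$ and $\Ent(f)\le\cJ(1)+1$. The constants below do not depend on $\lambda$ or on the pair.

\smallskip
{\sc Case $K>0$.} Fix a dyadic $\eta$ with $\nu K\eta^{-\gamma}/4\ge2^{\gamma+1}$. Call a cell $C$ of size $\eta$ \emph{depleted} if $m(C\cap\{f\ge\frac12\})<\frac12m(C)$. If $x$ lies in a cell that is not depleted, then
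\[
\nu K\int f(y)\,d(x,y)^{-d-\gamma}m(\dd y)\ge2^{\gamma+1}.
\]
So the depleted cells carry at least half of $\int u^2\dd m$. Each of them contributes at least $\nu\psi(\frac12)\eta^d/2$ to $\Ent(f)$. This proves positivity, and it bounds the number of depleted cells by a constant $n_0$.

Thus some cell $C_0$ has $\int_{C_0}u^2\dd m\ge1/(2n_0)$, and some cell $C_1$ at a bounded distance from $C_0$ is not depleted. Set $f$ to zero on a subset of $C_1\cap\{f\ge\frac12\}$ of small measure $\eps'$. This raises $\Ent$ by at most $\nu\eps'$ and lowers $\En$ by at least $c\eps'$. Hence \eqref{eq:cont} holds.

\smallskip
{\sc Case $K=0$.} By \eqref{eq:FK} we may assume that $\kappa=\nu=1$. Then $\cE_\gamma(u)<\lambda$ and $m(\supp u)\le v_0:=\cJ(1)+1$. Fix a small dyadic $\eta$. If $m(\supp u)<\eta^d/2$, then \eqref{eq:poinc2} with $F=\{u=0\}$ gives $1\le c\eta^\gamma$, which is false. This proves positivity.

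Let $\bar u$ be obtained by averaging $u$ over each cell of size $\eta$. By \eqref{eq:poinc1}, $\|u-\bar u\|^2\le\frac12$. Therefore
\[
\tfrac12\le\|\bar u\|^2\le\max\bar u\cdot\|u\|_1\le\max\bar u\cdot v_0^{1/2},
\]
and $\int_{C_0}u\,\dd m\ge c$ for some cell $C_0$ of size $\eta$.

Fix a large $j$. The cell of size $2^{j-1}$ that contains $C_0$ has a corner $z\in\cV_j$. Let $g\ge0$ be the normalized Dirichlet ground state of $\cL$ on the union of the two cells of size $2^j$ meeting at $z$, extended by zero. Up to isomorphism $g$ does not depend on $z$. It is continuous and positive inside this union, so $g\ge c$ on $C_0$. Its eigenvalue $\mu$ satisfies $\mu^s\le\frac12$ if $j$ is large enough.

We have $e^{-t\cL}g\ge e^{-t\mu}g$, and subordination gives $P_tg\ge e^{-t\mu^s}g$. Since $u\ge0$, it follows that $\cE_\gamma(u,g)\le\mu^s\langle u,g\rangle$. So the form $b=\cE_\gamma-\lambda\langle\cdot,\cdot\rangle$ satisfies $b(u,g)\le-c$.

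Use a fine piecewise harmonic partition of unity to write $g=\sum_{i=1}^{n_1}g_i$, with $m(\supp g_i)\le\eps$ and $\cE(g_i)+\|g_i\|^2\le B$. The numbers $n_1$ and $B$ depend on $\eps$ but not on $z$. For some $i$ we have $b(u,g_i)\le-c'$, where $c'=c/n_1$. As $\cE_\gamma\le\cE+\|\cdot\|^2$, the function $w=u+(c'/B)g_i$ satisfies $b(w,w)\le-c'^2/B$, and its norm is bounded by a constant. Hence the Rayleigh quotient of $w$ is less than $\lambda-\delta$, while $m(\supp w)\le m(\supp u)+\eps$. This gives \eqref{eq:cont}.
\end{proof}

The function $\cI$ is concave, hence continuous, and $\cI(2^{d+\gamma}t)=3\cI(t)$. We can therefore write
\begin{equation}\label{eq:periodic}
\cJ(\lambda)=\lambda^{-d/\gamma}\,\Phi(\log\lambda),\qquad
\cI(t)=t^{d/(d+\gamma)}\,\Psi(\log t).
\end{equation}
The functions $\Phi$ and $\Psi$ are positive and continuous, with periods $\gamma\log2$ and $(d+\gamma)\log2$ respectively.

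\section{Lower bounds}

In this section we assume
\begin{itemize}
\item[\bf(L)] $\displaystyle\limsup_{\xi\to0}\phi(\xi)\xi^{-s}\le\kappa\quad$ and $\quad\displaystyle\limsup_{d(x,y)\to\infty}W(x,y)d(x,y)^{d+\gamma}\le K$.
\end{itemize}

\begin{theo}\label{th:lower}
Under {\bf(S)}, {\bf(W)} and {\bf(L)},
\[
\liminf_{\lambda\to0}\frac{\log\underline N(\lambda)}{\cJ(\lambda)}\ge-1 .
\]
\end{theo}

\begin{proof}
Let $E>0$, and let $(u,f)$ be admissible with $\En(u,f)<E$. We show that
\begin{equation}\label{eq:lowgoal}
\liminf_{n\to\infty}3^{-n}\log\underline N(2^{-n\gamma}E)\ge-\Ent(f).
\end{equation}
We may then replace the right side by $-\cJ(E)$. Since $\underline N$ is monotone and $\cJ$ is continuous, the resulting bound is uniform in $E\in[1,2^\gamma]$. The theorem then follows from $\cJ(2^{-n\gamma}E)=3^n\cJ(E)$.

\smallskip
{\sc Step 1. Copies of the pair.} Let $R=2^{j-1}$ be so large that $\supp u$ and $\{f\ne1\}$ lie in $B(0,R/2)\subset\cG^*$. Put $O=B(0,R)$. The open balls $O_z=B(z,R)\subset\cG$, $z\in\cV_j\setminus\{0\}$, are disjoint.

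Identify the two cells of size $2^j$ at $z$ with the two cells of $\cG^*$ at $0$. This maps $O_z$ onto $O$ and preserves measure and energy. It also preserves distances within $O_z$, because a path between two points of $O_z$ that leaves the two cells is longer than $2R$. Let $u_z$ and $f_z$ be the copies of $u$ and $f$ on $O_z$, extended by $0$ and $1$ respectively.

\smallskip
{\sc Step 2. Kinetic energy.} For $s<1$ the spectral theorem gives
\[
\cE_\gamma(w)=\frac{\sin\pi s}\pi\int_0^\infty\inf_{g\in\cF_c}\big[r^{-1}\cE(g)+\|w-g\|^2\big]\,r^{s-1}\,\dd r .
\]
Let $e_R$ be the value of the right side for $w=u$ on $\cG^*$ when $g$ is required to have support in $O$. The restricted infimum is at most $\min(1,\cE(u)/r)$. By dominated convergence, $e_R\to\cE^*_\gamma(u)$ as $R\to\infty$. For $s=1$ put $e_R=\cE(u)$. For any finite combination $w=\sum a_zu_z$, the trial functions $\sum a_zg_z$ show that
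\[
\cE_\gamma(w)\le e_R\sum a_z^2=e_R\|w\|^2.
\]

Fix $\kappa'>\kappa$, $K'>K$ and $\eps\in(0,1)$. By {\bf(L)} and concavity, $\phi(\xi)\le\kappa'\xi^s+c\xi$ for all $\xi$ if $s<1$, and $\phi(\xi)\le\kappa\xi$ if $s=1$. In both cases $\phi_n(\xi)\le\kappa'\xi^s+\eps\xi$ for all $\xi$ when $n$ is large. Thus
\begin{equation}\label{eq:kin}
\|\phi_n(\cL)^{1/2}w\|^2\le(\kappa'e_R+\eps\,\cE(u))\,\|w\|^2 .
\end{equation}

\smallskip
{\sc Step 3. Potential energy.} Let $\Q_z$ be the Poisson law with intensity $3^n\nu f_zm$. The set $\{f>0\}$ is at a positive distance from $\supp u$. By {\bf(L)} and \eqref{eq:tail}, for all large $n$ and all $z$,
\[
\mathbb E_{\Q_z}\int V_nu_z^2\,\dd m\le
P:=\nu K'\Big(\iint\frac{u(x)^2f(y)}{d(x,y)^{d+\gamma}}\,m(\dd x)m(\dd y)+cR^{-\gamma}\Big).
\]
Choose $\kappa',K',\eps$ and $R$ so that $\kappa'e_R+\eps\,\cE(u)+(1+\eps)P<E$. By Markov's inequality, the event $G_z=\{\int V_nu_z^2\,\dd m\le(1+\eps)P\}$ has $\Q_z(G_z)\ge\eps/2$.

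Under $\Q_z$, the variable
\[
Y=\log\frac{\dd\Q_z}{\dd\Q}=\sum_i\log f_z(y_i)+3^n\nu\int(1-f)\,\dd m
\]
has mean $3^n\Ent(f)$ and variance $3^n\nu\int f\log^2f\,\dd m\le c3^n$. By Chebyshev's inequality, for a constant $c$ independent of $z$ and $n$,
\[
\Q(G_z)\ge\mathbb E_{\Q_z}[e^{-Y};G_z]\ge\tfrac\eps4\exp\big(-3^n\Ent(f)-c\,3^{n/2}\big).
\]

\smallskip
{\sc Step 4. Counting.} For large $M$, at least $3^{M-n-j}$ of the balls $O_z$ lie in $\cG_{M-n}$. Consider the span of the corresponding $u_z$ for which $G_z$ occurs. Their supports are disjoint, so by \eqref{eq:kin} the form of $\phi_n(\cL)+V_n$ is at most $E\|\cdot\|^2$ on this span. The min--max principle gives
\[
\underline N(2^{-n\gamma}E)\ge3^{-n-j}\inf_z\Q(G_z),
\]
and \eqref{eq:lowgoal} follows.
\end{proof}

\section{Upper bounds}

\subsection{A regularization lemma}

The coarse-grained problem will have a bounded kinetic energy and an interaction that is cut off at short distances. The next lemma turns its trial functions into admissible pairs. All objects in this subsection live on $\cG^*$. Put
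\[
Q^r_f(x)=\nu K\int_{d(x,y)>r}f(y)\,d(x,y)^{-d-\gamma}\,m(\dd y).
\]

\begin{lem}\label{lem:reg}
Let $0<E_1<E_2$ and $J,\eps>0$. There exist $r,\sigma,\tau_0>0$ with the following property. Let $f:\cG^*\to[0,1]$ equal $1$ outside a bounded set, with $\Ent(f)\le J$. Suppose that for some $\tau\le\tau_0$ and some $u\in L^2$ with $\|u\|=1$,
\[
\kappa\,\cE_{\gamma,\tau}(u)+\int Q^r_f\,u^2\,\dd m\le E_1 .
\]
If $\kappa>0$, suppose also that $\int_{\{f>0\}}u^2\,\dd m\le\sigma$. Then $\cJ(E_2)\le\Ent(f)+\eps$.
\end{lem}

\begin{proof}
Let first $\kappa=0$. There is a point $x$ with $Q_f^r(x)\le E_1$. Let $\tilde f$ be $f$ set to zero on $\{d(x,\cdot)\le r\}$. Take a normalized $w\in\cF_c$ supported in $B(x,r')$, where $r'<r$. Then $\En(w,\tilde f)\le(1-r'/r)^{-d-\gamma}E_1<E_2$ for small $r'$. Moreover $\Ent(\tilde f)\le\Ent(f)+c\nu r^d$, so it suffices to take $r$ small.

Now let $\kappa>0$. We may assume that $u\ge0$. Fix $E_3\in(E_1,E_2)$. We use parameters $\delta$, $t=\sigma$, $r$ and $\tau_0\le t$, chosen small in this order and independently of $u$ and $f$. Write $Q=Q_f^r$ and $\cH=\kappa\cL^s+Q$. By \eqref{eq:tail}, $Q\le c\,r^{-\gamma}$.

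Put $u_0=P_{\tau/2}u$. By \eqref{eq:spec}, $\|u_0-u\|^2\le\tau E_1/\kappa$. If $\tau_0$ is small enough, then
\[
\langle\cH u_0,u_0\rangle\le E_1+2\|Q\|_\infty\|u_0-u\|<E_3 .
\]
The function $u_1=e^{-t\cH}u_0$ satisfies
\[
\langle\cH u_1,u_1\rangle<E_3,\qquad\|u_1-u_0\|^2\le tE_3,\qquad0\le u_1\le P_{\kappa t}u_0 .
\]
Choose $t'\in(0,t]$ so small that $u_2=P_{t'}u_1$ still satisfies $\langle\cH u_2,u_2\rangle<E_3$. Put $g=P_{\kappa t+t'}u_0$. Both $u_2$ and $g$ belong to $\cF$. By \eqref{eq:spec},
\begin{equation}\label{eq:close}
0\le u_2\le g,\qquad\|u_2-u\|+\|g-u\|\le c\sqrt t ,
\end{equation}
where $c$ depends only on $\kappa$ and $E_2$.

We also have $\cE(g)\le\sup_\xi\xi e^{-2\kappa t\xi^s}$. By \eqref{eq:holder}, we can therefore choose $r$ so that $|g(x)-g(y)|\le\delta/2$ whenever $d(x,y)\le r$. Define
\[
w=(u_2-\delta)_+,\qquad O=\{g\ge\delta/2\},\qquad\tilde f=f\mathbf 1_{O^c}.
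\]
The set $O$ is bounded, because $g$ is uniformly continuous and square integrable. It contains all points within distance $r$ of $\supp w$. Hence $w\in\cF_c$, and by the Markov property of $\cE_\gamma$,
\[
\kappa\,\cE_\gamma(w)+\nu K\iint\frac{w(x)^2\tilde f(y)}{d(x,y)^{d+\gamma}}\,m(\dd x)m(\dd y)
\le\langle\cH w,w\rangle\le\langle\cH u_2,u_2\rangle<E_3 .
\]

Since $\psi(0)=1$, we have $m(\{f=0\})\le J/\nu$. Using \eqref{eq:close} and $\sigma=t$, we get
\begin{align*}
\|u_2-w\|^2&\le\delta^2J/\nu+\int_{\{f>0\}}u_2^2\,\dd m\le\delta^2J/\nu+ct,\\
\Ent(\tilde f)-\Ent(f)&\le\nu\,m(O\cap\{f>0\})\le\frac{4\nu}{\delta^2}\int_{\{f>0\}}g^2\,\dd m\le\frac{c\nu t}{\delta^2}.
\end{align*}
Take $\delta$ small and then $t$ small. Then $\|w\|^2>E_3/E_2$ and $\Ent(\tilde f)\le\Ent(f)+\eps$. The pair $(w/\|w\|,\tilde f)$ is admissible, and its energy is less than $E_2$.
\end{proof}

\subsection{Derivation of the upper bound}

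We now assume
\begin{itemize}
\item[\bf(U)] $\displaystyle\liminf_{\xi\to0}\phi(\xi)\xi^{-s}\ge\kappa\quad$ and $\quad\displaystyle\liminf_{d(x,y)\to\infty}W(x,y)d(x,y)^{d+\gamma}\ge K$.
\end{itemize}

\begin{theo}\label{th:upper}
Under {\bf(S)}, {\bf(W)} and {\bf(U)},
\[
\limsup_{\lambda\to0}\frac{\log\overline N(\lambda)}{\cJ(\lambda)}\le-1 .
\]
\end{theo}

\begin{proof}
Fix $0<E<E_0<E_1<E_2$, and $\vartheta\in(0,1)$ with $E/\vartheta<E_0$. Fix $\eps\in(0,1)$ so small that $J:=\cJ(E_2)-\eps>0$. We show that
\begin{equation}\label{eq:upgoal}
\limsup_{n\to\infty}3^{-n}\log\overline N(2^{-n\gamma}E)\le-(1-\eps)J .
\end{equation}
Letting $\eps\to0$ and $E_2\downarrow E$, we then conclude as in Theorem \ref{th:lower}.

Let $r,\sigma,\tau_0$ be given by Lemma \ref{lem:reg}. We choose, in this order: a small $\rho\in(0,\frac12)$, a small dyadic $\eta\le r/2$, the number $\tau=\min(\tau_0,\eta^\gamma)$, a large dyadic $R$, and a large $n$.

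By {\bf(U)} and the monotonicity of $\phi$, for large $n$ and all $\xi\ge0$,
\[
\phi_n(\xi)\ge\vartheta\kappa\min(\xi^s,\tau^{-1})\ge\vartheta\kappa\,\tau^{-1}(1-e^{-\tau\xi^s}).
\]
So the form of $\phi_n(\cL)+V_n$ is at least $\vartheta\,\mathfrak q$, where
\[
\mathfrak q(u)=\kappa\,\cE_{\gamma,\tau}(u)+\vartheta^{-1}\int V_nu^2\,\dd m .
\]

\smallskip
{\sc Step 1. The empirical density.} Fix an integer $k$ with $2^{-k}\le a_0$. Cells of size $2^{-n-k}$ will be called \emph{microcells}. Each is empty with probability $e^{-\beta}$, where $\beta=\nu3^{-k}$. By {\bf(W)}, $V_n\ge2^{n\gamma}A_0$ on every occupied microcell.

A cell $C$ of size $\eta$ contains a Poisson number $n_C$ of points, with mean $\mu=3^n\nu\eta^d$. It consists of $Z=\mu/\beta$ microcells. Call $C$ \emph{dense} if at least $\rho Z$ of them are occupied, and \emph{sparse} otherwise. Define $f^\omega$ on $C$ as the constant
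\[
f_C=\begin{cases}\min(n_C/\mu,1)&\text{if $C$ is dense},\\0&\text{if $C$ is sparse}.\end{cases}
\]
The variables $f_C$ are independent, and each takes at most $\mu+2$ values. We claim that
\begin{equation}\label{eq:onecell}
\Q(f_C=a)\le e^{-(1-\eps)\mu\psi(a)}\qquad\text{for every }a .
\end{equation}
For $a=1$ this is trivial. For $0<a<1$ it follows from $e^{-\mu}\mu^i/i!\le e^{-\mu\psi(i/\mu)}$. For $a=0$ the probability is at most
\[
\sum_{i<\rho Z}\binom Zi e^{-\beta(1-\rho)Z}\le e^{Z[S(\rho)-\beta(1-\rho)]},
\qquad S(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho).
\]
This is at most $e^{-(1-\eps)\mu}$ if $\rho$ is small, depending only on $\beta$ and $\eps$.

Choose $\eta$ so that $(1+\eta/r)^{-d-\gamma}>\vartheta$. Suppose that $d(x,y)>r$ and that $y_i$ lies in the same cell of size $\eta$ as $y$. Then $r/2\le d(x,y_i)\le(1+\eta/r)d(x,y)$. By {\bf(U)}, $W_n(x,y_i)\ge\vartheta Kd(x,y)^{-d-\gamma}$ for large $n$. Since $n_C\ge\mu f_C$, we obtain
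\begin{equation}\label{eq:long}
\vartheta^{-1}V_n(x)\ge\nu K\int_{\cG\cap\{d(x,y)>r\}}f^\omega(y)\,d(x,y)^{-d-\gamma}\,m(\dd y),\qquad x\in\cG .
\end{equation}

\smallskip
{\sc Step 2. Good regions.} For a cell $\Delta\subset\cG$ of size $R$, let $B_\Delta=\{x\in\cG:d(x,\Delta)<R\}$. Let $B'_\Delta$ be the union of the cells of size $R$ in $\cG$ that are within distance $2R$ of $\Delta$. Call $\Delta$ \emph{good} if
\[
d(0,\Delta)>2R\qquad\text{and}\qquad\nu\int_{B'_\Delta}\psi(f^\omega)\,\dd m<J .
\]
By \eqref{eq:onecell} and a union bound, the second condition fails with probability at most
\begin{equation}\label{eq:pin}
\pi_n=(\mu+2)^{c(R/\eta)^d}\exp(-(1-\eps)3^nJ).
\end{equation}
We claim that for good $\Delta$,
\begin{equation}\label{eq:good}
\mathfrak q(u)\ge E_0\|u\|^2,\qquad u\in L^2(B_\Delta).
\end{equation}

Suppose on the contrary that $\|u\|=1$ and $\mathfrak q(u)<E_0$. Extend $u$ by zero to $\cG^*$. Let $f=f^\omega$ on $B'_\Delta$ and $f=1$ on the rest of $\cG^*$. By \eqref{eq:long} and \eqref{eq:tail},
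\[
Q_f^r\le\vartheta^{-1}V_n+cR^{-\gamma}\qquad\text{on }B_\Delta .
\]
Next, $d(x,\iota y)>2R$ for $x,y\in B_\Delta$. By \eqref{eq:kernel} and Schur's test,
\[
\cE^*_{\gamma,\tau}(u)-\cE_{\gamma,\tau}(u)=\frac1\tau\iint q_\tau^*(x,\iota y)\,u(x)u(y)\,m(\dd x)m(\dd y)
\]
tends to zero as $R\to\infty$, uniformly in $u$ and $\Delta$. So for large $R$ we have $\kappa\,\cE^*_{\gamma,\tau}(u)+\int Q_f^ru^2\,\dd m\le E_1$.

If $\kappa>0$, apply \eqref{eq:poinc2} on $\cG$, with $U$ the union of the dense cells and $F$ the union of the occupied microcells. This gives
\[
\int_{\{f>0\}}u^2\,\dd m\le\frac{c\,\eta^\gamma E_0}{\rho\kappa}+\frac{2E_0}{\rho A_02^{n\gamma}}\le\sigma
\]
for small $\eta$ and large $n$. Lemma \ref{lem:reg} now yields $\cJ(E_2)\le\Ent(f)+\eps<J+\eps=\cJ(E_2)$. This contradiction proves \eqref{eq:good}.

\smallskip
{\sc Step 3. Localization.} Let $\zeta_\Delta=(1-d(\cdot,\Delta)/R)_+$ and $\chi_\Delta=\zeta_\Delta(\sum_{\Delta'}\zeta_{\Delta'}^2)^{-1/2}$. The sets $B_\Delta$ have bounded overlap, so
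\[
\sum_\Delta\chi_\Delta^2=1,\qquad
\Gamma(x,y):=\sum_\Delta(\chi_\Delta(x)-\chi_\Delta(y))^2\le c\min(1,d(x,y)^2/R^2).
\]
Expanding the form and using Schur's test, we get
\[
\sum_\Delta\mathfrak q(\chi_\Delta u)-\mathfrak q(u)
=\frac\kappa{2\tau}\iint q_\tau(x,y)\Gamma(x,y)u(x)u(y)\,m(\dd x)m(\dd y)\le\delta_R\|u\|^2 .
\]
By \eqref{eq:kernel}, $\delta_R\to0$ as $R\to\infty$. Choose $R$ so that $\delta_R<E_0-E/\vartheta$. Let $X$ be the union of the sets $B_\Delta$ with $\Delta$ not good. By \eqref{eq:good},
\[
\mathfrak q(u)\ge(E_0-\delta_R)\|u\|^2-E_0\int_Xu^2\,\dd m .
\]
Hence every normalized eigenfunction $\varphi$ of the rescaled operator, with eigenvalue at most $E$, satisfies
\[
\int_X\varphi^2\,\dd m\ge c_*:=\frac{E_0-\delta_R-E/\vartheta}{E_0}>0 .
\]

\smallskip
{\sc Step 4. Counting.} Let $2^{-n\gamma}E\le1$. After rescaling, \eqref{eq:trace} shows that the sum of $\varphi(x)^2$ over these eigenfunctions is at most $3^nec_0$. So their number is at most $3^nec_0c_*^{-1}\,m(X\cap\cG_{M-n})$. Moreover
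\[
\mathbb E_\Q\,m(X\cap\cG_{M-n})\le cR^d+c\,3^{M-n}\pi_n .
\]
Dividing by $3^M$ and letting $M\to\infty$, we obtain $\overline N(2^{-n\gamma}E)\le c\,\pi_n$. By \eqref{eq:pin}, this gives \eqref{eq:upgoal}.
\end{proof}

\section{The Lifschitz tail for the integrated density of states}

\begin{theo}\label{th:main}
Assume {\bf(S)} and {\bf(W)}. Let $\gamma\in(0,d_w]$, and suppose that the limits
\[
\kappa=\lim_{\xi\to0}\phi(\xi)\xi^{-\gamma/d_w},\qquad
K=\lim_{d(x,y)\to\infty}W(x,y)d(x,y)^{d+\gamma}
\]
exist, are finite, and are not both zero. Let $\Phi$ and $\Psi$ be the positive continuous periodic functions in \eqref{eq:periodic}. Then, for $N\in\{\underline N,\overline N\}$ and $L\in\{\underline L,\overline L\}$,
\begin{align}
\lambda^{d/\gamma}\log N(\lambda)&=-\Phi(\log\lambda)+o(1),&&\lambda\to0,\label{eq:mainN}\\
t^{-d/(d+\gamma)}\log L(t)&=-\Psi(\log t)+o(1),&&t\to\infty.\label{eq:mainL}
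\end{align}
If the IDS $l$ exists, then \eqref{eq:mainN} also holds for $N(\lambda)=l([0,\lambda])$.
\end{theo}

\begin{proof}
Formula \eqref{eq:mainN} follows from Theorems \ref{th:lower} and \ref{th:upper}. The statement about $l$ follows from \eqref{eq:ids} and the uniform continuity of $\Phi$.

Put $\ell=t^{-\gamma/(d+\gamma)}$. Then $\cI(t)\asymp t\ell$, and the infimum defining $\cI(t)$ is attained at some $\lambda\asymp\ell$. Using $\underline L(t)\ge e^{-t\lambda}\underline N(\lambda)$ for this $\lambda$, we get the lower bound in \eqref{eq:mainL}.

For the upper bound, split the spectrum at $\ell/a$ and $a\ell$, where $a$ is a large constant. The lowest part contributes at most $\overline N(\ell/a)$ to $\overline L(t)$. By \eqref{eq:trace}, the highest part contributes at most $c_0e^{-(t-1)a\ell}$. Both are smaller than $e^{-\cI(t)}$ for large $a$ and $t$. Cover the middle part by a bounded number of intervals $[\lambda,(1+\eps)\lambda]$. Each contributes at most
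\[
e^{-t\lambda}\,\overline N((1+\eps)\lambda)\le\exp\Big(-\frac{1-o(1)}{1+\eps}\,\cI(t)\Big).
\]
It remains to let $\eps\to0$.
\end{proof}

\begin{theo}\label{th:osc}
There is $\gamma_0<d_w$ with the following property. Let $\gamma\in(\gamma_0,d_w]$ and $\kappa>0$, and let $K$ be zero or sufficiently small, depending on $\gamma,\kappa,\nu$. Then neither $\Phi$ nor $\Psi$ is constant, so the left sides of \eqref{eq:mainN} and \eqref{eq:mainL} have no limit. For $\gamma=d_w$ and $K=0$,
\[
\min\Phi<5.47\,\nu\kappa^{d/d_w}<5.56\,\nu\kappa^{d/d_w}<\max\Phi .
\]
\end{theo}

\begin{proof}
Let $K=0$. By \eqref{eq:FK}, the values of $\Phi$ are the numbers $\nu\kappa^{d/\gamma}E^{d/\gamma}v_\gamma(E)$, $E>0$. Propositions \ref{prop:test} and \ref{prop:seven} in the Appendix give
\[
v_{d_w}(10)\le\tfrac{92}{81},\qquad v_{d_w}(\tfrac57)\ge7 .
\]
As $d/d_w=0.682606\ldots$, we have
\begin{equation}\label{eq:numbers}
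10^{d/d_w}\cdot\tfrac{92}{81}=5.4690\ldots,\qquad(\tfrac57)^{d/d_w}\cdot7=5.5635\ldots
\end{equation}
This proves the assertion about $\Phi$ for $\gamma=d_w$.

For $\gamma<d_w$, Jensen's inequality gives $\cE_\gamma(u)\le\cE(u)^s$ when $\|u\|=1$. Hence $v_\gamma(10^s)\le\frac{92}{81}$. Now fix $E<\frac57$ and $\eps>0$. We claim that $v_\gamma(E)\ge7-\eps$ when $\gamma$ is close to $d_w$.

Apply Lemma \ref{lem:reg} with index $d_w$, $\kappa=\nu=1$, $K=0$, $J=7$ and $E<E_1<E_2=\frac57$. Put $\tau=\tau_0$. Suppose that $u\in\cF_c$, $\|u\|=1$, $\cE_\gamma(u)<E$ and $m(\supp u)<7-\eps$. We have
\[
\tau^{-1}(1-e^{-\tau\xi})\le\min(\xi,\tau^{-1})\le\tau^{s-1}\xi^s .
\]
So $\cE_{d_w,\tau}(u)\le\tau^{s-1}E\le E_1$ for $s$ close to $1$. The lemma, with $f$ the indicator of the complement of $\supp u$, gives $v_{d_w}(\frac57)<7$. This contradiction proves the claim. Taking $E$ close to $\frac57$ and $\eps$ small, we see from \eqref{eq:numbers} that $\Phi$ is nonconstant for $\gamma$ near $d_w$.

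The constraint in the definition of $\cJ$ is a strict inequality. So for each $\lambda$, $\cJ(\lambda)$ decreases to its value for $K=0$ as $K\downarrow0$. Hence $\Phi$ remains nonconstant for small $K$.

Finally, suppose that $\Psi$ is constant, so that $\cI(t)=ct^{d/(d+\gamma)}$. Let $\lambda(t)$ attain the infimum defining $\cI(t)$. The line $t'\mapsto t'\lambda(t)+\cJ(\lambda(t))$ lies above $\cI$ and touches it at $t$. Thus
\[
\lambda(t)=\cI'(t),\qquad\cJ(\cI'(t))=\cI(t)-t\cI'(t).
\]
Since $\cI'$ maps onto $(0,\infty)$, the function $\cJ$ is a pure power. Then $\Phi$ is constant, a contradiction.
\end{proof}

\section{Examples}

In these examples $W$ satisfies {\bf(W)}.

\begin{exam}[Subordinators with finite mean]
Suppose that $\phi$ satisfies {\bf(S)} and $\phi'(0+)<\infty$, and that $W(x,y)=o(d(x,y)^{-d-d_w})$. Then $\gamma=d_w$, $\kappa=\phi'(0+)$ and $K=0$, so
\[
\log N(\lambda)\sim-\nu\,v_{d_w}(\lambda/\phi'(0+)),
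\]
and $\lambda^{d/d_w}\log N(\lambda)$ has no limit. This covers Brownian motion and the relativistic exponents $\phi(\xi)=(\xi+b^{d_w/\alpha})^{\alpha/d_w}-b$, where $b>0$ and $0<\alpha<d_w$.
\end{exam}

\begin{exam}[The three regimes]
Suppose that $\phi$ satisfies {\bf(S)}, that $\phi(\xi)\sim\kappa_0\xi^{\alpha/d_w}$ at zero, and that $W(x,y)\sim K_0\,d(x,y)^{-d-\theta}$ at infinity, with $\kappa_0,K_0,\theta>0$. Every exponent $\phi$ listed in \cite[Section 6]{KP2} is of this type. Theorem \ref{th:main} applies with $\gamma=\min(\alpha,\theta)$.

(i) If $\theta>\alpha$, then $(\kappa,K)=(\kappa_0,0)$ and $\log N(\lambda)\sim-\nu\,v_\alpha(\lambda/\kappa_0)$.

(ii) If $\theta=\alpha$, then $(\kappa,K)=(\kappa_0,K_0)$, and both terms of $\En$ are present.

(iii) If $\theta<\alpha$, then $(\kappa,K)=(0,K_0)$, and we get the analogue of Pastur's formula:
\[
\log L(t)\sim-\nu\inf_{x\in\cG^*}\int_{\cG^*}\big(1-e^{-tK_0d(x,y)^{-d-\theta}}\big)\,m(\dd y).
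\]
Indeed, put $b_x(y)=tK_0d(x,y)^{-d-\theta}$. Then $t\En(u,f)+\Ent(f)$ is the average of $\nu\int(\psi(f)+fb_x)\,\dd m$ with respect to $u(x)^2m(\dd x)$. Since $\min_a(\psi(a)+ab)=1-e^{-b}$, this bounds $\cI(t)$ from below. For the converse, take $f=e^{-b_x}$ on $\{r<d(x,\cdot)<1/r\}$, with $f=0$ inside and $f=1$ outside this annulus. Concentrate $u$ near $x$, and let $r\to0$.
\end{exam}

\section{Appendix: two Faber--Krahn estimates on the gasket}

We work on $\cG^*$, and for $a\in\mathbb R^3$ we write $|a|^2=\sum a_i^2$ and $\Sigma a=\sum a_i$. We use the following standard facts about a cell $C$ of size $1$; see \cite{Kig,Str}. The harmonic function $h$ with corner values $a$ satisfies
\begin{equation}\label{eq:harm}
\cE_C(h)=D(a)=3|a|^2-(\Sigma a)^2,\qquad\int_Ch\,\dd m=\tfrac13\Sigma a,\qquad
\int_Ch^2\,\dd m=\tfrac1{15}|a|^2+\tfrac4{45}(\Sigma a)^2 .
\end{equation}
It is $\cE_C$-orthogonal to every function $g$ that vanishes on $\partial C$. The first Dirichlet eigenvalue of $C$ is $16.81\ldots$ \cite{FS,Str}. We only need the consequence
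\begin{equation}\label{eq:15}
\cE_C(g)\ge15\int_Cg^2\,\dd m\qquad\text{if }g|_{\partial C}=0 .
\end{equation}

\subsection{A trial function}

\begin{prop}\label{prop:test}
There is $u\in\cF_c$ with $m(\supp u)\le\frac{92}{81}$ and $\cE(u)<10\|u\|^2$.
\end{prop}

\begin{proof}
Let $w$ solve $\cL w=1$ in a unit cell $C$, with $w=0$ on $\partial C$. By symmetry $w$ has the same value $w_0$ at the three midpoints. Testing the equation with the piecewise harmonic tent function at a midpoint gives $\frac53\cdot2w_0=\frac29$, so $w_0=\frac1{15}$.

Identify any of the three subcells with $C$. There $w$ becomes $\frac1{15}h+\frac15w$, where $h$ is harmonic with corner values $(0,1,1)$. By symmetry $\int hw=\frac23\int w$. With \eqref{eq:harm} we obtain
\[
\int w=\frac2{45}+\frac15\int w,\qquad
\int w^2=\frac1{225}\cdot\frac{22}{45}+\frac2{75}\cdot\frac23\int w+\frac1{25}\int w^2 .
\]
Hence $\cE_C(w)=\int w=\frac1{18}$ and $\int w^2=\frac4{1215}$.

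Put $u=b+w$ on $C$, where $b=\frac1{24}$. At each corner of $C$, take the adjacent cell of size $2^{-3}$ outside $C$. Let $u$ be harmonic there, with corner values $(b,\frac9{59}b,\frac9{59}b)$. At each of the two outer corners of this cell, take the adjacent cell of size $2^{-5}$. Let $u$ be harmonic there, with corner values $(\frac9{59}b,0,0)$. Put $u=0$ elsewhere.

The support has measure $1+3(3^{-3}+2\cdot3^{-5})=\frac{92}{81}$. Moreover
\begin{align*}
\cE(u)&=\tfrac1{18}+3b^2\Big[2(\tfrac53)^3(\tfrac{50}{59})^2+4(\tfrac53)^5(\tfrac9{59})^2\Big]
=\tfrac1{18}+\tfrac1{192}\cdot\tfrac{12500}{1593}<0.0965,\\
\|u\|^2&\ge\int_C(b+w)^2\,\dd m=\tfrac1{576}+\tfrac1{216}+\tfrac4{1215}>0.00965 .\qedhere
\end{align*}
\end{proof}

\subsection{Sets of measure seven}

\begin{prop}\label{prop:seven}
If $u\in\cF_c$ and $m(\{u\ne0\})\le7$, then $\cE(u)\ge\frac57\|u\|^2$.
\end{prop}

The key step is a lower bound for the energy in a partly filled cell which is affine in the filled fraction. It is proved by induction over scales, as in the Bellman function method. Put $q=\frac{13}5$ and
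\[
b_\theta(a)=\theta D(a)+(1-\theta)\,q\,|a|^2,\qquad\theta\in[0,1].
\]

\begin{lem}\label{lem:bellman}
Let $u\ge0$ have finite energy on a unit cell $C$, with corner values $a$. Let $U\supset\{u>0\}$ be a Borel set and $\theta=m(U\cap C)$. Then $\cE_C(u)\ge b_\theta(a)$.
\end{lem}

\begin{proof}
Let $a\in[0,\infty)^3$, let $x,y,z$ be arbitrary values at the midpoints, and let $\theta_1,\theta_2,\theta_3\in[0,1]$. We first show that
\begin{equation}\label{eq:onestep}
\tfrac53\big[b_{\theta_1}(a_1,z,x)+b_{\theta_2}(a_2,z,y)+b_{\theta_3}(a_3,x,y)\big]
\ge b_{(\theta_1+\theta_2+\theta_3)/3}(a).
\end{equation}
Both sides are affine in $(\theta_1,\theta_2,\theta_3)$. By symmetry it suffices to check four cases.

For $(0,0,0)$ the inequality is obvious. For $(1,1,1)$ it is the monotonicity of the discrete energies.

For $(1,0,0)$, use $(a_1-x)^2+qx^2\ge\frac{13}{18}a_1^2$ and the same bound for $z$. The left side is at least
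\[
\tfrac53\big[\tfrac{13}9a_1^2+q(a_2^2+a_3^2)\big]\ge\tfrac{65}{27}|a|^2 .
\]
Since $a\ge0$, we have $D(a)\le2|a|^2$. So the right side is at most $\frac{12}5|a|^2$, and $\frac{12}5<\frac{65}{27}$.

For $(1,1,0)$, write $a_1=\alpha+\beta$, $a_2=\alpha-\beta$, $x=\xi+\zeta$ and $y=\xi-\zeta$. The left side equals
\[
\tfrac{10}3\big[D(\alpha,z,\xi)+q\xi^2\big]+\tfrac{10}3\big[D(\beta,0,\zeta)+q\zeta^2\big]+\tfrac{13}3a_3^2 .
\]
The minima of the two brackets over $z,\xi,\zeta$ are $\frac{39}{41}\alpha^2$ and $\frac{41}{23}\beta^2$. So the left side is at least
\[
\tfrac{130}{41}\alpha^2+\tfrac{410}{69}\beta^2+\tfrac{13}3a_3^2 .
\]
Since $a\ge0$, we have $D(a)\le2\alpha^2+6\beta^2+2a_3^2$. So the right side is at most
\[
\tfrac{46}{15}\alpha^2+\tfrac{86}{15}\beta^2+\tfrac{11}5a_3^2 ,
\]
and each of these coefficients is the smaller one. This proves \eqref{eq:onestep}.

Now let $u_\eps=(u-\eps)_+$, and put $\theta_{C'}=m(U\cap C')/m(C')$ for subcells $C'$. Iterating \eqref{eq:onestep}, we get
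\[
b_\theta(u_\eps|_{\partial C})\le(5/3)^k\sum_{C'\subset C\text{ of size }2^{-k}}b_{\theta_{C'}}(u_\eps|_{\partial C'}).
\]
For large $k$, uniform continuity shows that each $C'$ has either $\theta_{C'}=1$ or $u_\eps=0$ on $C'$. The right side is then at most $\cE_C(u_\eps)\le\cE_C(u)$. It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seven}]
We may assume that $u\ge0$.

\smallskip
{\sc Step 1. One cell.} Let $C$ be a unit cell and $\theta_C=m(C\cap\{u>0\})$. Let $h_C$ be the harmonic function with the same corner values $a_C$ as $u$, and put $g=(u-h_C)_+$. Norms in this step are taken in $L^2(C)$. We have
\[
\cE_C(u)=D(a_C)+\cE_C(u-h_C)\ge D(a_C)+\cE_C((u-h_C)_-)+\cE_C(g)=\cE_C(u\wedge h_C)+\cE_C(g).
\]
Lemma \ref{lem:bellman} applied to $u\wedge h_C$, together with \eqref{eq:15}, gives $\cE_C(u)\ge b_{\theta_C}(a_C)+15\|g\|^2$. Since $0\le u\le h_C+g$, we also have $\|u\|^2\le\frac{21}{20}\|h_C\|^2+21\|g\|^2$. Therefore
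\begin{equation}\label{eq:cellbound}
\cE_C(u)-\tfrac57\|u\|^2\ge b_{\theta_C}(a_C)-\tfrac34\|h_C\|^2 .
\end{equation}

\smallskip
{\sc Step 2. Reduction to seven cells.} Sum \eqref{eq:cellbound} over the finitely many unit cells that meet $\supp u$, and keep the corner values fixed. The sum of the right sides is affine in $(\theta_C)$ on the polytope $\{0\le\theta_C\le1,\ \sum\theta_C\le7\}$. The extreme points are the indicators of families $S$ of at most seven cells. It suffices to prove nonnegativity at these points.

By \eqref{eq:harm}, the right side of \eqref{eq:cellbound} equals $\frac{59}{20}|a_C|^2-\frac{16}{15}(\Sigma a_C)^2$ if $\theta_C=1$. It is at least $\frac{47}{20}|a_C|^2$ if $\theta_C=0$. Every vertex belongs to exactly two unit cells. So it is enough to prove that
\begin{equation}\label{eq:discrete}
\frac{16}{15}\sum_{C\in S}\Big(\sum_{x\in\partial C}u(x)\Big)^2\le\sum_xw_xu(x)^2 .
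\end{equation}
Here $x$ runs over the corners of the cells in $S$. The weight is $w_x=5.9$ if both cells at $x$ belong to $S$, and $w_x=5.3$ otherwise.

Regard $S$ as a graph in which two cells are adjacent if they share a corner. We may treat each connected component separately, so let $S$ be connected. Choose weights $z_C>0$ on $S$, and put $z_C=0$ off $S$. For a vertex $x$ shared by $C$ and $C'$, let $y_x=(z_C+z_{C'})/w_x$. Suppose that
\begin{equation}\label{eq:schur}
\frac{16}{15}\sum_{x\in\partial C}y_x\le z_C,\qquad C\in S .
\end{equation}
Then the Cauchy--Schwarz inequality gives $\frac{16}{15}(\Sigma a_C)^2\le z_C\sum_{x\in\partial C}u(x)^2/y_x$. Summing over $C\in S$ yields \eqref{eq:discrete}.

If $C$ has degree $k$ in $S$, condition \eqref{eq:schur} reads
\[
\sum_{C'\sim C}z_{C'}\le\Big[\frac{177}{32}-k-\frac{59}{53}(3-k)\Big]z_C .
\]
It holds trivially for $k=0$. It therefore suffices to find weights such that
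\begin{equation}\label{eq:weights}
\sum_{C'\sim C}z_{C'}\le\mu_kz_C,\qquad\mu_1=2.3,\quad\mu_2=2.418,\quad\mu_3=2.53 .
\end{equation}

\smallskip
{\sc Step 3. The weights.} The three unit cells that form a cell of size $2$ will be called a \emph{triple}. Each unit cell is adjacent to the other two cells of its triple, and to exactly one further cell. Two triples are joined by at most one edge. Consequently a cell of degree $3$ in $S$ belongs to a triple contained in $S$. Also, a cycle other than a triple passes through at least three triples and uses at least two cells of each. As $S$ has at most seven cells, only the following cases can occur.

(a) \emph{$S$ contains no triple.} All degrees are at most $2$, and we take $z_C=1$.

(b) \emph{$S$ is one triple with pendant paths attached, at most one at each of its cells.} Take $z_C=0.53^j$, where $j$ is the graph distance from the triple. Then \eqref{eq:weights} holds, because $2+0.53=\mu_3$, $0.53+1/0.53<\mu_2$ and $1/0.53<\mu_1$.

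(c) \emph{$S$ contains exactly one triple, and two of its cells are joined by a path outside it.} This path has at least four cells, so it has exactly four and exhausts $S$. Give weight $100$ to the two joined cells and $85$ to the third. Give the path the weights $60,43,43,60$. The required inequalities are
\[
245\le100\mu_3,\qquad200\le85\mu_2,\qquad143\le60\mu_2,\qquad103\le43\mu_2 .
\]

(d) \emph{$S$ contains two triples.} A seventh cell can have only one neighbour in these triples. So the triples are joined by an edge, and the seventh cell, if present, is pendant. Give the triples the weights $(75,75,106)$ and $(118,91,100)$, where the joining edge connects $106$ with $118$. The seventh cell is attached to the cell of weight $100$ and receives weight $44$. The required inequalities are
\[
181\le75\mu_2,\quad268\le106\mu_3,\quad297\le118\mu_3,\quad218\le91\mu_2,\quad253\le100\mu_3,\quad100\le44\mu_1 .
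\]
If there is no seventh cell, the last two are replaced by $209\le100\mu_2$.

All these inequalities hold, and the proof is complete.
\end{proof}

\end{document}
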